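\documentclass[11pt]{amsart}
\usepackage{enumerate,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Harmonic q.c. mappings and harmonic measure]{Harmonic quasiconformal mappings in space and rectifiability of harmonic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30C65; Secondary 31B05, 31B25, 28A75}
\keywords{Harmonic mappings, quasiconformal mappings, harmonic measure, Muckenhoupt weights, rectifiability}

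\begin{abstract}
Let $n\ge3$ and let $D\subset\R^n$ be any domain that admits a harmonic quasiconformal mapping onto the unit ball. We show that the harmonic measure of $D$ is rectifiable and absolutely continuous with respect to $\Ha^{n-1}$, and that it corresponds under the mapping to an $A_\infty$ weight on the sphere. The inverse mapping has boundary values in $W^{1,p}$ for some $p>n-2$, and the number $n-2$ is sharp. Nothing is assumed about $\partial D$ or about the size of the dilatation. The Sobolev estimate holds for every bounded $\mathscr{C}^1$ target. In the plane, by contrast, every Jordan domain admits a conformal mapping onto the disk.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ and $\Omega$ be domains in $\R^n$. A mapping $f:D\to\Omega$ is harmonic if each of its coordinates is a harmonic function. For a matrix $A$ put
$$|A|=\max_{|h|=1}|Ah|,\qquad l(A)=\min_{|h|=1}|Ah|,$$
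and let $\|A\|$ be the Hilbert--Schmidt norm. A homeomorphism $f$ of $D$ onto $\Omega$ is called $K$-quasiconformal ($K$-q.c.) if $f\in W^{1,n}_{\rm loc}$ and
\begin{equation}\label{qc}
|Df|\le K\,l(Df)\quad\text{a.e. in }D.
\end{equation}
Then $f^{-1}$ is $K$-q.c. as well. Orientation plays no role below.

The study of harmonic q.c. mappings goes back to Martio \cite{martio}. Pavlovi\'c \cite{MP} showed that those which map the unit disk onto itself are bi-Lipschitz, and much of the later work asks which boundary properties of conformal mappings survive in this class. By a theorem of Warschawski \cite{wars}, if $g$ maps the disk conformally onto a $\mathscr{C}^1$ Jordan domain, then $g'$ and $1/g'$ belong to every Hardy space $H^p$, $p<\infty$. Kalaj \cite{kalaj} proved that harmonic q.c. mappings between $\mathscr{C}^1$ Jordan domains are H\"older continuous with every exponent less than one. In \cite{muck} he extended to this class the theorem of Lavrentiev that the boundary derivative is a Muckenhoupt weight when the image is a chord-arc domain.

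In space, Lipschitz continuity is known for self-mappings of the ball (see \cite{AM} and its references) and, by a recent result of Gjokaj and Kalaj \cite{GK}, for mappings between $\mathscr{C}^{1,\alpha}$ domains. Gjokaj \cite{gjokaj} obtained H\"older continuity for mappings of the ball onto a $\mathscr{C}^1$ domain. Kalaj and Zhu \cite{KZ} proved that in $\R^3$ the Jacobian does not vanish.

Each of these boundary theorems assumes regularity of both domains. In the plane this cannot be avoided. By Riemann's theorem every Jordan domain is mapped onto the disk by a conformal, hence harmonic, mapping, and its harmonic measure may be singular with respect to length \cite{makarov}. In space, quasiconformality alone does not help either. A q.c. mapping of $\R^3$ may carry a plane onto a surface without rectifiable curves \cite{DT}. It may also carry a planar set of positive area onto a set of zero area, as Ntalampekos and Romney \cite{NR} showed in answer to a problem of Gehring.

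We show that in dimensions $n\ge3$ harmonicity and quasiconformality together make the hypothesis on one of the two domains unnecessary.

To state the results we fix some notation. Let $\B$ be the unit ball, $\Sp$ the unit sphere, $\sigma$ the surface measure and $\Ha^{n-1}_\infty$ the Hausdorff content. The mean value of $u$ over $E$ is $\av{u}{E}$. We write $X\asymp Y$ if $X/Y$ lies between two positive constants. For a domain $U$ let $\delta_U(x)=\operatorname{dist}(x,\partial U)$ and
$$\Gamma(\zeta)=\{x\in U:|x-\zeta|<2\delta_U(x)\},\qquad \Delta_x=\partial U\cap B(x,2\delta_U(x)).$$
For a q.c. mapping $g$ of $U$, the usual substitute for $|g'|$ is
$$a_g(x)=\frac{\delta_{g(U)}(g(x))}{\delta_U(x)}.$$
The nontangential boundary function of $g$ is denoted by $g^*$, and its tangential derivative by $\nabla g^*$. A weight $W$ belongs to $A_\infty$ if $\av{W^r}{\Delta}^{1/r}\le C\av{W}{\Delta}$ for some $r>1$ and all surface balls $\Delta$; see \cite[Ch.~V]{stein} for the equivalent forms. A measure is called rectifiable if it is absolutely continuous with respect to $\Ha^{n-1}$ and is carried by countably many Lipschitz images of subsets of $\R^{n-1}$.

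\begin{theorem}\label{main}
Let $n\ge3$ and let $f$ be a harmonic $K$-q.c. mapping of an arbitrary domain $D\subset\R^n$ onto $\B$. Put $g=f^{-1}$ and $d=\delta_D(g(0))$. Let $\omega$ and $G$ be the harmonic measure and the Green function of $D$ with pole $g(0)$. Then $\omega$ is rectifiable, and for every Borel set $E\subset\R^n$
\begin{equation}\label{content}
\omega(E)\le C\big(d^{1-n}\,\Ha^{n-1}_\infty(E)\big)^\theta .
\end{equation}
Moreover $g^*\in W^{1,p}(\Sp)$ for some $p>n-2$, and
\begin{equation}\label{invariance}
\omega(E)=\int_{\{g^*\in E\}}k\,d\sigma,\qquad\text{where}\quad k\asymp\big(|\nabla g^*|/d\big)^{n-2}\in A_\infty(\Sp).
\end{equation}
Finally, $G\asymp d^{2-n}(1-|f|)$ on the set $\{|f|\ge1/4\}$. The exponents $p$ and $\theta>0$ and all the constants depend only on $n$ and $K$.
\end{theorem}

Formula \eqref{invariance} takes the place of the conformal invariance of harmonic measure. Theorem~\ref{main} rests on the following estimate of Warschawski and Lavrentiev type, in which one domain is $\mathscr{C}^1$ and the other is arbitrary.

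\begin{theorem}\label{hardy}
Let $n\ge3$ and let $f$ be a harmonic $K$-q.c. mapping of $D\subset\R^n$ onto $\Omega\subset\R^n$. Suppose that one of the following holds.
\begin{enumerate}
\item[a)] $\Omega$ is a bounded $\mathscr{C}^1$ domain. In this case put $U=\Omega$, $g=f^{-1}$, $s=n-2$.
\item[b)] $D$ is a bounded $\mathscr{C}^1$ domain and $K<\sqrt{n-1}$. In this case put $U=D$, $g=f$, $s=2$.
\end{enumerate}
Fix $b\in U$ and let $d=\delta_{g(U)}(g(b))$. Then $g^*$ exists and is finite a.e. on $\partial U$. There are $p>s$ and $q,\theta>0$, depending only on $n$ and $K$, such that $g^*\in W^{1,p}(\partial U)$, $|\nabla g^*|^s\in A_\infty(\partial U)$, and
\begin{gather}
a_g(x)^s\asymp\av{|\nabla g^*|^s}{\Delta_x},\qquad x\in U,\label{mean}\\
\int_{\partial U}\sup_{\Gamma(\zeta)}\big((a_g/d)^p+(a_g/d)^{-q}\big)\,d\sigma(\zeta)\le C,\label{maximal}\\
\sigma(\{g^*\in E\})\le C\big(d^{1-n}\,\Ha^{n-1}_\infty(E)\big)^\theta\quad\text{for Borel sets }E\subset\R^n.\label{inverse}
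\end{gather}
The constants depend only on $n$, $K$, $U$ and $b$.
\end{theorem}

\begin{remark}
In case a) the number $n-2$ cannot be replaced by a larger one independent of $K$, and in case b) some restriction on $K$ is necessary; see Subsection~\ref{sharp}. By \eqref{inverse}, Gehring's problem has a positive answer for these mappings. For general q.c. mappings, boundary absolute continuity is known under regularity assumptions on the image surface; see Heinonen \cite{heinonen}. The theorem of \cite{seven} deduces the rectifiability of harmonic measure from its absolute continuity on a set of finite $\Ha^{n-1}$ measure. Neither absolute continuity nor finiteness is assumed here. Theorem~\ref{main} says nothing about the part of $\partial D$ that has harmonic measure zero.
\end{remark}

\subsection{Outline of the paper}
The rest of this section contains three consequences of the theorems. Section~2 contains the lemmas, and Section~3 the proofs of the theorems and two examples.

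In both cases of Theorem~\ref{hardy}, harmonicity produces on $U$ a symmetric matrix field with zero divergence whose eigenvalues are comparable to $|Dg|^s$. Conservation of its flux bounds the means of $|Dg|^s$ from above, uniformly up to the boundary (Lemma~\ref{flux}). Quasiconformality bounds the oscillation of $g^*$ from below (Lemma~\ref{lines}). For $s>1$ the two bounds combine to a reverse H\"older inequality.

The exponent $s=n-2$ vanishes in the plane, which is why nothing of this kind holds there. In $\R^3$ it takes the critical value $1$. Then $g^*$ is at first only of bounded variation, and an entropy estimate is needed to remove the singular part of its derivative (Lemma~\ref{bv}).

The ingredients have the following origins. The field in case b) is the classical stress tensor behind Rellich's identity. Divergence-free positive tensors were studied by Serre \cite{serre}, and the Hardy theory of $a_g$ by Astala and Koskela \cite{AK}. Lemma~\ref{bv} is a quantitative relative of Alberti's rank-one theorem \cite{alberti}; compare \cite{DR,five}. Its proof uses the heat extension of a weight in the spirit of \cite{FKP}.

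\subsection{Some consequences}
For a harmonic q.c. mapping $f$, the interior gradient estimate and Proposition~\ref{koebe} below give
\begin{equation}\label{grad}
|Df|\le C(n,K)\,a_f .
\end{equation}
We shall also use the fact that a q.c. mapping between bounded Lipschitz domains extends to a quasisymmetric homeomorphism of the closures \cite{vaisala}.

The first corollary is a theorem of F. and M. Riesz type in which finiteness of the area is a conclusion.

\begin{corollary}
Let $D\subset\R^3$ be a bounded $\mathscr{C}^1$ domain and let $f$ be a harmonic $K$-q.c. mapping of $D$ onto any domain $\Omega$, with $K<\sqrt2$. Then $f$ is H\"older continuous in $\overline D$ and $\Ha^2(\partial\Omega)<\infty$. A Borel set $E\subset\partial D$ has zero area if and only if $f(E)$ has zero area.
\end{corollary}

\begin{proof}
By \eqref{maximal} and \eqref{grad}, $|Df|\le C\delta_D^{-2/p}$ with $p>2$. So $f$ is H\"older continuous and $\partial\Omega=f(\partial D)$. A continuous $W^{1,p}$ mapping of a surface with $p>2$ satisfies the area formula \cite{MM}. Hence $\Ha^2(f(E))\le\int_E|\nabla f^*|^2d\sigma$. The remaining implication follows from \eqref{inverse}.
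\end{proof}

When the domain in Theorem~\ref{main} is $\mathscr{C}^1$, we obtain Warschawski's theorem with its full range of exponents.

\begin{corollary}
If $D$ in Theorem~\ref{main} is a bounded $\mathscr{C}^1$ domain, then $\int_\Sp|\nabla g^*|^r d\sigma<\infty$ for every real $r$. Moreover $f\in\mathscr{C}^{\alpha}(\overline D)$ and $g^*\in\mathscr{C}^{\alpha}(\Sp)$ for every $\alpha\in(0,1)$.
\end{corollary}

\begin{proof}
Let $P=d\omega/d\sigma$ on $\partial D$. By \cite{JK}, $\log P$ has vanishing mean oscillation, so every real power of $P$ is integrable. By \cite{dahlberg} and Theorem~\ref{main}, for $x$ near $\partial D$,
$$1/a_g(f(x))=a_f(x)\asymp G(x)/\delta_D(x)\asymp\av{P}{\Delta_x}.$$
H\"older's inequality and \eqref{grad} give $|Df|\le C_\epsilon\delta_D^{-\epsilon}$ for every $\epsilon>0$. This proves the claim about $f$.

The mapping $f$ preserves nontangential approach, and by \eqref{invariance} it preserves boundary null sets in both directions. So \eqref{mean} and Lebesgue's differentiation theorem yield $|\nabla g^*|\asymp1/(P\circ g^*)$ a.e. Using \eqref{invariance} again,
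$$\int_\Sp|\nabla g^*|^r d\sigma\asymp\int_{\partial D}P^{n-2-r}d\omega=\int_{\partial D}P^{n-1-r}d\sigma<\infty .$$
Morrey's inequality gives the claim about $g^*$.
\end{proof}

\begin{corollary}
None of the following domains in $\R^n$, $n\ge3$, admits a harmonic q.c. mapping onto $\B$:
\begin{enumerate}[(i)]
\item a domain whose harmonic measure has dimension different from $n-1$, such as the snowflakes of Wolff \cite{wolff};
\item a domain whose boundary contains no nonconstant rectifiable curve, such as the q.c. images of a half-space constructed in \cite{DT};
\item a bounded convex polytope;
\item certain bounded $\mathscr{C}^1$ domains whose closures are diffeomorphic to $\overline\B$.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (i) is immediate from Theorem~\ref{main}. Case (ii) holds because $g^*$ would be a nonconstant Sobolev mapping into $\partial D$.

For the other two cases, let $D$ be a bounded Lipschitz domain which coincides near $0\in\partial D$ with $\Sigma\times\R^{n-2}$, where $\Sigma\subset\mathbf{C}$. Suppose that near $0$ there is a positive harmonic function $v$ in $\Sigma$ which vanishes on $\partial\Sigma$ and satisfies $v(z)=o(|z|)$. The boundary Harnack principle gives $G\le Cv$ near $0$. If $f$ existed, then $|Df|\le CG/\delta_D$ would tend to zero uniformly on $\{z\}\times[-c,c]^{n-2}$ as $z\to0$ nontangentially. So $f$ would be constant on a segment of $\partial D$, which is impossible.

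In case (iii), $\Sigma$ is a sector of opening $\gamma<\pi$ and $v=\Im z^{\pi/\gamma}$. In case (iv) we take the image of the unit disk under $F(z)=(1-z)(\log(1-z)-2)$. Up to a translation this is the $\mathscr{C}^1$ Jordan domain recalled in \cite{kalaj}, and $v=-\log|F^{-1}|$ has the required property.
\end{proof}

\section{Auxiliary results}

We begin with the quasiconformal form of Koebe's theorem \cite{AG,AK}.

\begin{proposition}\label{koebe}
Let $g$ be a $K$-q.c. mapping of a domain $U\ne\R^n$, and let $x\in U$. Let $B=B(z,\rho)\subset B(x,\delta_U(x)/2)$, where $\rho\ge\epsilon\delta_U(x)$. Then $a_g(z)\asymp a_g(x)$ and
$$\operatorname{diam}g(B)\asymp\delta_{g(B)}(g(z))\asymp\delta_{g(U)}(g(x)),\qquad \av{|Dg|^s}{B}\asymp a_g(x)^s\quad(1\le s\le n).$$
The constants depend only on $n$, $K$ and $\epsilon$.
\end{proposition}

We shall apply it along chains of a bounded number of balls without further comment.

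In the next two lemmas $g$ is a $K$-q.c. mapping of the box
$$\Pi=(-1,1)^{n-1}\times(0,1),$$
whose points are written $(y,t)$. We put $g^*(y)=\lim_{t\to0}g(y,t)$ whenever this limit exists and is finite. In that case $g^*(y)\in\partial g(\Pi)$. So $\delta_{g(\Pi)}(g(y,t))\to0$, and Proposition~\ref{koebe} shows that $g^*(y)$ is a nontangential limit.

The letter $Q$ denotes an open cube in $\R^{n-1}$ with sides parallel to the axes, centre $y_Q$ and side $\ell$. We put $a_Q=a_g(y_Q,\ell)$. All cubes lie in $10Q_0$, where $Q_0$ is a cube centred at $0$. We choose $Q_0$ so small, in terms of $n$ and the constant $\Lambda$ below, that every subset of $\Pi$ occurring in the estimates lies in $\{|y|<1/4,\ t<1/4\}$. There $\delta_\Pi(y,t)=t$.

\begin{lemma}\label{flux}
Let $1\le s\le n$. Assume that a vector field $V$ on $\Pi$ satisfies
\begin{equation}\label{field}
\operatorname{div}V=0\ \text{ weakly},\qquad |V|\le\Lambda|Dg|^s,\qquad V_n\ge\Lambda^{-1}|Dg|^s .
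\end{equation}
Then $g^*$ exists a.e. in $10Q_0$. It belongs to $W^{1,s}(10Q_0)$ if $s>1$ and to $BV(10Q_0)$ if $s=1$, and
\begin{equation}\label{upper}
\int_Q|\nabla g^*|^s\le C(n,K,\Lambda)\,\ell^{n-1}a_Q^s .
\end{equation}
For $s=1$ the left side denotes the total variation.
\end{lemma}

\begin{proof}
Let $\psi(y,t)=(n\ell+\Lambda^2t-|y-y_Q|)_+$. Since $|V|\le\Lambda^2V_n$, we have $V\cdot\nabla\psi\ge0$ a.e. Put
$$F(t)=\int\psi(y,t)V_n(y,t)\,dy,\qquad 0<t<2\ell.$$
Testing the equation with $\chi(t)\psi(y,t)$, where $0\le\chi\in\mathscr{C}_c^\infty(0,2\ell)$, gives $\int\chi'F\,dt\le0$. Hence $F$ agrees a.e. with a nondecreasing function. Since $\psi\ge\ell$ above $Q$, we obtain for $0<t\le\ell$
$$\Lambda^{-1}\ell^n\av{|Dg|^s}{Q\times(t,2t)}\le\av{F}{(t,2t)}\le\av{F}{(\ell,2\ell)}\le C\ell^na_Q^s,$$
where the last step is Proposition~\ref{koebe}. Thus
\begin{equation}\label{layer}
\av{|Dg|^s}{Q\times(t,2t)}\le Ca_Q^s .
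\end{equation}

Summing over dyadic values of $t$ shows that $|Dg|$ is integrable in $Q\times(0,\ell)$. So $g(\cdot,t)\to g^*$ a.e. and in $L^1(Q)$. The functions $g_t(y)=t^{-1}\int_t^{2t}g(y,\tau)\,d\tau$ have the same limit in $L^1(Q)$, and $\av{|\nabla g_t|^s}{Q}\le Ca_Q^s$ by \eqref{layer}. The lemma follows by lower semicontinuity.
\end{proof}

\begin{lemma}\label{lines}
Assume that $g^*$ exists a.e. in $Q$. Let $e\in\R^{n-1}$ be a unit vector, and let $k:Q\to\R^n$ be measurable and constant on segments parallel to $e$. Then
\begin{equation}\label{lower}
\av{|g^*-k|}{Q}\ge c(n,K)\,\ell a_Q .
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho=\ell a_Q$. Let $I\subset Q$ be a segment, $w\in\R^n$, and
$$E=\{y\in I: g^*(y)\text{ exists and }|g^*(y)-w|\le\epsilon\rho\}.$$
We claim that for small $\epsilon$
\begin{equation}\label{capacity}
\Ha^1(E)\le C\ell\,(\log(1/\epsilon))^{1-n}.
\end{equation}

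We may assume that $E\neq\emptyset$. Pick $w_0\in g^*(E)\subset\partial g(\Pi)$. For $y\in I$ and $j\ge0$, let $B_j(y)$ be the ball with centre $(y,2^{-j}\ell)$ and radius $2^{-j-1}\ell$. By Proposition~\ref{koebe}, $|g-w_0|\ge c\rho$ on $B_0(y)$. Let $v$ equal $0$ on $B(w_0,3\epsilon\rho)$, equal $1$ outside $B(w_0,c\rho)$, and be an affine function of $\log|\cdot-w_0|$ in between. Then $u=v\circ g$ satisfies
$$\eta:=\int_\Pi|\nabla u|^n\le K^{n-1}\int_{\R^n}|\nabla v|^n\le C(\log(1/\epsilon))^{1-n}.$$

For $y\in E$ we have $u=1$ on $B_0(y)$ and $u=0$ on $B_j(y)$ for large $j$. Consecutive balls overlap in a fixed proportion of their volume. So Poincar\'e's inequality gives
$$1\le C\sum_{j\ge0}\Big(\int_{B_j(y)}|\nabla u|^n\Big)^{1/n}.$$
A given point lies in $B_j(y)$ only for a set of $y\in I$ of length at most $2^{-j}\ell$. Integrating over $E$ and applying H\"older's inequality, we get
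$$\Ha^1(E)\le C\,\Ha^1(E)^{1-1/n}\sum_{j\ge0}(2^{-j}\ell\eta)^{1/n}.$$
This proves \eqref{capacity}.

Fix $\epsilon$ so that the right side of \eqref{capacity} is at most $\ell/4$. A line parallel to $e$ which meets $B(y_Q,\ell/4)$ cuts $Q$ in a segment of length at least $\ell/2$. On almost every such segment, $|g^*-k|>\epsilon\rho$ on a set of length at least $\ell/4$. Fubini's theorem gives \eqref{lower}.
\end{proof}

The last lemma handles the critical case $s=1$.

\begin{lemma}\label{bv}
Let $h\in BV_{\rm loc}(\R^2;\R^3)$ and $\mu=\|Dh\|\ne0$. Assume that $\mu(2B)\le A\mu(B)$ for every disk $B$. Assume also that
\begin{equation}\label{nondeg}
\int_B|h-k|\ge A^{-1}r\,\mu(B)
\end{equation}
for every disk $B$ of radius $r\le1$ and every $k\in L^1_{\rm loc}(\R^2;\R^3)$ such that $\partial_ek=0$ for some unit vector $e$. Then $\mu=W\,dy$, and for all disks $B$ of radius at most $1$,
\begin{equation}\label{llogl}
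\big\langle W\log\big(2+W/\av{W}{B}\big)\big\rangle_B\le C(A)\av{W}{B}.
\end{equation}
\end{lemma}

\begin{proof}
Let $p_\tau(y)=(4\pi\tau)^{-1}\exp(-|y|^2/4\tau)$, and define
$$m=p_\tau*\mu,\qquad X=p_\tau*Dh,\qquad\Theta=X/m.$$
Then $\Theta$ is a $3\times2$ matrix with $\|\Theta\|\le1$. Write $B_{x,\tau}=B(x,\sqrt\tau)$. Summing over dyadic annuli and using the doubling condition gives
\begin{equation}\label{rough}
m(y,\tau)\asymp\frac{\mu(B_{x,\tau})}{\tau}\quad(y\in B_{x,\tau}),\qquad|\nabla\log m|+\|\nabla\Theta\|\le\frac C{\sqrt\tau}.
\end{equation}
Here and below $\nabla$ and $\Delta$ act in the space variable.

\smallskip
\emph{Step 1.} There is $c_0=c_0(A)>0$ such that
\begin{equation}\label{step1}
\sup_{y\in B_{x,\tau}}|\Theta(y,\tau)e|\ge c_0\qquad(x\in\R^2,\ \tau\le1,\ |e|=1).
\end{equation}
Suppose not. After rescaling we obtain mappings $h_j$ and unit vectors $e_j\to e$ such that $p_1*\partial_{e_j}h_j\to0$ on the unit disk $B$. The $h_j$ satisfy the doubling condition, and \eqref{nondeg} holds on $B$. We normalize them by $\mu_j(B)=1$ and $\av{h_j}{B}=0$.

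By doubling, $\mu_j(B(0,R))\le CR^N$ for $R\ge1$, with $C$ and $N$ independent of $j$. So a subsequence converges in $L^1_{\rm loc}$ to some $k$. The measure $Dk$ has polynomial growth, and $p_1*\partial_ek=0$ on $B$. This function is real analytic, so it vanishes on $\R^2$. Taking Fourier transforms gives $\partial_ek=0$. Then \eqref{nondeg} says that $\int_B|h_j-k|\ge1/A$, a contradiction.

\smallskip
\emph{Step 2.} For $\tau\le1$ we have
\begin{equation}\label{step2}
|\nabla\log m(x,\tau)|^2\le C\|\nabla\Theta(x,\tau)\|^2+C\av{\|\nabla\Theta(\cdot,\tau)\|^2}{B_{x,\tau}}.
\end{equation}
Suppose first that the oscillation of $\Theta(\cdot,\tau)$ on $B_{x,\tau}$ is at least $c_0/2$. Then the Lipschitz bound in \eqref{rough} and Poincar\'e's inequality show that the last mean is at least $c/\tau$. So \eqref{step2} follows from \eqref{rough}.

Otherwise \eqref{step1} gives $|\Theta(x,\tau)e|\ge c_0/2$ for all unit vectors $e$. Let $\Theta_1,\Theta_2$ be the columns of $\Theta$. Since $X$ is a gradient, $\partial_2(m\Theta_1)=\partial_1(m\Theta_2)$, that is,
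$$\Theta\begin{pmatrix}\partial_2\log m\\-\partial_1\log m\end{pmatrix}=\partial_1\Theta_2-\partial_2\Theta_1 .$$
Hence $|\nabla\log m|\le C\|\nabla\Theta\|$ at $(x,\tau)$, and \eqref{step2} holds again.

\smallskip
\emph{Step 3.} Fix $B=B(x_0,r)$ with $r\le1$. Put $R=r^2$, $m_0=m(x_0,R)$ and $P_\tau u=(p_\tau*u)(x_0)$. Since $m$ and $X$ solve the heat equation,
$$(\Delta-\partial_\tau)\big(m\|\Theta\|^2\big)=2m\|\nabla\Theta\|^2,\qquad(\Delta-\partial_\tau)\Big(m\log\frac m{m_0}\Big)=m|\nabla\log m|^2 .$$
These functions grow at most polynomially in $y$, so we may integrate the identities against a backward heat kernel. As $0\le m\|\Theta\|^2\le m$, the first identity gives
\begin{equation}\label{energy}
2\int_0^{2R}P_{2R-\tau}\big(m\|\nabla\Theta\|^2\big)\,d\tau\le m(x_0,2R)\le Cm_0.
\end{equation}
With $m_\epsilon=m(\cdot,\epsilon)$ and $\epsilon<R/2$, the second gives
\begin{equation}\label{entropy}
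P_{R-\epsilon}\Big(m_\epsilon\log\frac{m_\epsilon}{m_0}\Big)=\int_\epsilon^RP_{R-\tau}\big(m|\nabla\log m|^2\big)\,d\tau .
\end{equation}
In both integrals the functions are evaluated at time $\tau$.

By \eqref{rough}, the range $\tau\ge R/2$ contributes at most $Cm_0$ to \eqref{entropy}. For $\tau\le R/2$ and $y\in B_{x,\tau}$ we have
$$m(x,\tau)\,p_{R-\tau}(x_0-x)\le C\,m(y,\tau)\,p_{2R-\tau}(x_0-y),$$
because $2R-\tau\ge2(R-\tau)$ and $|x_0-y|^2\le2|x_0-x|^2+2\tau$. By \eqref{step2}, Fubini's theorem and \eqref{energy}, the range $\tau\le R/2$ therefore also contributes at most $Cm_0$.

The function $u\log u$ is bounded below, and $p_{R-\epsilon}(x_0-\cdot)\ge c/R$ on $B$. It follows that
$$\av{m_\epsilon\log(2+m_\epsilon/m_0)}{B}\le Cm_0 .$$
So the functions $m_\epsilon$ are uniformly integrable on $B$, and $\mu$ is absolutely continuous. Since $m_0\asymp\av WB$, Fatou's lemma gives \eqref{llogl}.
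\end{proof}

\begin{proposition}\label{local}
Assume \eqref{field}, where either $1<s\le n$, or $s=1$ and $n=3$. Then $g^*\in W^{1,s}(Q_0)$, the weight $W=|\nabla g^*|^s$ belongs to $A_\infty(Q_0)$, and
\begin{equation}\label{localmean}
\av WQ\asymp a_Q^s,\qquad Q\subset Q_0 .
\end{equation}
The constants depend only on $n$, $K$, $s$ and $\Lambda$.
\end{proposition}

\begin{proof}
Lemma~\ref{lines} with constant $k$ and Poincar\'e's inequality give
\begin{equation}\label{poincare}
\int_Q|\nabla g^*|\ge c\,\ell^{n-1}a_Q,\qquad Q\subset10Q_0.
\end{equation}
If $s>1$, then \eqref{upper} and \eqref{poincare} yield
$$\av{|\nabla g^*|^s}{Q}^{1/s}\le Ca_Q\le C'\av{|\nabla g^*|}{Q}.$$
This proves \eqref{localmean}, and $W\in A_\infty$ by Gehring's lemma \cite{gehring}.

Now let $s=1$ and $n=3$. By \eqref{upper} and \eqref{poincare},
\begin{equation}\label{measure}
\|Dg^*\|(Q)\asymp\ell^2a_Q,\qquad Q\subset10Q_0 .
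\end{equation}
Extend $g^*|_{Q_0}$ to a doubly periodic mapping $h$ of $\R^2$ by repeated even reflection in the sides of $Q_0$. The traces on the two sides of each line of reflection agree. So $h\in BV_{\rm loc}$, and $\mu=\|Dh\|$ does not charge these lines.

Let $B$ be a disk whose radius $r$ is at most the side of $Q_0$. It contains a reflected copy of a square $Q\subset Q_0$ of side $r/4$. The disk $2B$ folds, with bounded multiplicity, into a square of side $8r$ that contains $Q$ and lies in $10Q_0$. By \eqref{measure} and Proposition~\ref{koebe},
$$\mu(2B)\asymp\mu(B)\asymp r^2a_Q.$$
For larger disks, doubling follows from periodicity. Lemma~\ref{lines} applied to $Q$ gives \eqref{nondeg} for $B$.

So Lemma~\ref{bv} applies, once $Q_0$ is dilated to have side $1$. Hence $g^*\in W^{1,1}(Q_0)$, and \eqref{measure} becomes \eqref{localmean}. By \eqref{llogl}, for $E\subset Q\subset Q_0$ and $\lambda>2$,
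$$\int_EW\le\Big(\lambda\frac{|E|}{|Q|}+\frac C{\log\lambda}\Big)\int_QW .$$
Thus sets of small relative measure have small relative weight, which is one of the equivalent forms of the condition $A_\infty$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem~\ref{hardy}}
After a dilation of $g(U)$ we may assume that $d=1$. We first construct a symmetric matrix field $T$ on $U$ such that
\begin{equation}\label{tensor}
\operatorname{div}(Te)=0\quad(e\in\R^n),\qquad c|Dg|^sI\le T\le C|Dg|^sI,
\end{equation}
where $c>0$ and $C$ depend only on $n$ and $K$.

a) Put $T=|J_g|\,(Dg^{t}Dg)^{-1}$. By \eqref{qc}, its eigenvalues lie between $K^{1-n}|Dg|^{n-2}$ and $K|Dg|^{n-2}$. If $\psi\in\mathscr{C}^1_c(\Omega)$, then $\psi\circ f\in\mathscr{C}^1_c(D)$. Since $e\cdot f$ is harmonic, the change of variables $x=g(z)$ gives
$$0=\int_D\nabla(e\cdot f)\cdot\nabla(\psi\circ f)\,dx=\int_\Omega Te\cdot\nabla\psi\,dz .$$

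b) Put $T=\|Df\|^2I-2Df^{t}Df$. Then $\sum_i\partial_iT_{ij}=-2\Delta f\cdot\partial_jf=0$. The eigenvalues of $T$ are at most $n|Df|^2$ and at least
$$(n-1)\,l(Df)^2-|Df|^2\ge\Big(\frac{n-1}{K^2}-1\Big)|Df|^2 .$$

From now on we use only \eqref{tensor}. Fix a point of $\partial U$. After a similarity of the variable in $U$, this point is $0$, and the mapping
$$\Psi(y,t)=(y,t+\varphi(y))$$
takes $\Pi$ into $U$ and the base of $\Pi$ into $\partial U$. Here $\varphi\in\mathscr{C}^1$, and $|\nabla\varphi|$ is as small as we please. Since $\det D\Psi=1$, the field
$$V=(D\Psi)^{-1}\,(Te_n)\circ\Psi$$
has zero divergence. Its last component is $(Te_n)\circ\Psi\cdot(-\nabla\varphi,1)$. If $|\nabla\varphi|$ is small in terms of $n$ and $K$, then \eqref{field} holds for $g\circ\Psi$ with $\Lambda=\Lambda(n,K)$, and $g\circ\Psi$ is $2K$-q.c. So Proposition~\ref{local} applies. By Proposition~\ref{koebe}, $a_{g\circ\Psi}\asymp a_g\circ\Psi$ above $Q_0$ near the base.

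Cover $\partial U$ by finitely many of the sets $\Psi(\frac12Q_0\times\{0\})$, and note that $a_g\asymp1$ on each fixed compact subset of $U$. We obtain the existence of $g^*$, the condition $W=|\nabla g^*|^s\in A_\infty(\partial U)$, and \eqref{mean}.

An $A_\infty$ weight has an integrable power greater than $1$ and an integrable negative power. So there are $p>s$ and $0<q<p$, depending only on $n$ and $K$, with
$$\int_{\partial U}\big(W^{p/s}+W^{-q/s}\big)\,d\sigma\le C .$$
Let $\mathcal{M}$ be the Hardy--Littlewood maximal operator on $\partial U$. For $x\in\Gamma(\zeta)$, \eqref{mean} and Jensen's inequality give
$$a_g(x)^s\le C\,\mathcal{M}W(\zeta),\qquad a_g(x)^{-q/2}\le C\,\mathcal{M}\big(W^{-q/(2s)}\big)(\zeta).$$
The maximal theorem in $L^{p/s}$ and in $L^2$ now proves \eqref{maximal}.

It remains to prove \eqref{inverse}. It suffices to do so in one chart, and we write $g$ for $g\circ\Psi$. Let $\ell_0$ be the side of $Q_0$. For $0<\lambda<1$, let $F_\lambda$ be the set of $y\in\frac12Q_0$ such that $g^*(y)$ exists and
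$$\lambda\le a_g(y,t)\le1/\lambda\qquad\text{for }0<t\le\ell_0.$$
By \eqref{maximal}, $|\frac12Q_0\setminus F_\lambda|\le C\lambda^q$. For $y\in F_\lambda$, Proposition~\ref{koebe} and summation over dyadic heights give $|g(y,t)-g^*(y)|\le Ct/\lambda$.

Given a ball $B(w,\rho)$ with $\rho\le\ell_0$, choose a maximal $\rho$-separated set $\{y_i\}$ in $F_\lambda\cap\{g^*\in B(w,\rho)\}$. The balls $B((y_i,\rho),\rho/2)$ are disjoint. Their images lie in $B(w,C\rho/\lambda)$, and each image has volume at least $c(\lambda\rho)^n$. So there are at most $C\lambda^{-2n}$ points $y_i$, and
$$|F_\lambda\cap\{g^*\in B(w,\rho)\}|\le C\lambda^{-2n}\rho^{n-1}.$$
For $\rho>\ell_0$ this inequality is trivial. Summing over a cover of $E$ by balls gives
$$\sigma(\{g^*\in E\})\le C\lambda^{-2n}\Ha^{n-1}_\infty(E)+C\lambda^q .$$
Optimizing in $\lambda$ yields \eqref{inverse} with $\theta=q/(2n+q)$. \qed

\subsection{Proof of Theorem~\ref{main}}
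Assume again that $d=1$. We apply Theorem~\ref{hardy}\,a) with $U=\B$ and $b=0$, and put $W=|\nabla g^*|^{n-2}$.

For $1/2\le r<1$ let $D_r=\{|f|<r\}$. This is a relatively compact subdomain of $D$. Let $G_r$ and $\omega_r$ be its Green function and harmonic measure with pole $g(0)$.

By Proposition~\ref{koebe}, the continuum $\{|f|\le1/4\}$ has diameter at most $C$ and contains $B(g(0),c)$, and its $c$-neighbourhood lies in $D_{1/2}$. Harnack's inequality and comparison with the fundamental solution show that $G_r\asymp1$ on $\{|f|=1/4\}$.

Since $f$ is harmonic, $\Delta|f|^2\ge0$. With $M=nK^2$, the inequality $|\nabla|f||\ge l(Df)$ gives
$$\Delta|f|^{-M}=M|f|^{-M-2}\big((M+2)\,|\nabla|f||^2-\|Df\|^2\big)\ge0 .$$
By the maximum principle, $G_r$ lies between $c(|f|^{-M}-r^{-M})$ and $C(r^2-|f|^2)$ on $\{1/4\le|f|\le r\}$. Hence
\begin{equation}\label{green}
G_r\asymp r-|f|\qquad\text{on }\{1/4\le|f|\le r\}.
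\end{equation}
Letting $r\to1$ proves the last assertion of the theorem.

By Sard's theorem, almost every $r$ is a regular value of $|f|$. For such $r$ the surface $\partial D_r$ is smooth, and by \eqref{green} the density of $\omega_r$ is
$$|\nabla G_r|\asymp|\nabla|f||\asymp|Df|.$$
By continuity, \eqref{qc} holds for $f$ at every point. So $f$ maps $\partial D_r$ diffeomorphically onto $r\Sp$, with surface Jacobian comparable to $|Df|^{n-1}$. Therefore
\begin{equation}\label{level}
\int\phi\,d\omega_r\asymp\int_\Sp\phi(g(r\zeta))\,|Dg(r\zeta)|^{n-2}\,d\sigma(\zeta)
\end{equation}
for every continuous function $\phi\ge0$ on $\R^n\cup\{\infty\}$.

We average \eqref{level} over $1-2t<r<1-t$ and let $t\to0$. The left side tends to $\int\phi\,d\omega$, because the domains $D_r$ exhaust $D$. To treat the right side put
$$R_t(\zeta)=\{r\xi:1-2t<r<1-t,\ \xi\in\Sp,\ |\xi-\zeta|<t\}.$$
By Fubini's theorem, the averaged right side is comparable to
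$$\int_\Sp\big\langle(\phi\circ g)\,|Dg|^{n-2}\big\rangle_{R_t(\zeta)}\,d\sigma(\zeta).$$
By Proposition~\ref{koebe} and \eqref{mean},
$$\av{|Dg|^{n-2}}{R_t(\zeta)}\asymp W_t(\zeta):=\av{W}{\Delta_{(1-t)\zeta}},$$
and $W_t\to W$ in $L^1(\Sp)$. For a.e. $\zeta$, the supremum and the infimum of the bounded function $\phi\circ g$ over $R_t(\zeta)$ both tend to $\phi(g^*(\zeta))$. We conclude that
$$\int\phi\,d\omega\asymp\int_\Sp(\phi\circ g^*)\,W\,d\sigma .$$

Thus $\omega$ has a Borel density $u\asymp1$ with respect to the image of $W\,d\sigma$ under $g^*$. In particular $\omega$ does not charge $\infty$. This proves \eqref{invariance} with $k=(u\circ g^*)W$. By H\"older's inequality,
$$\omega(E)\le C\,\sigma(\{g^*\in E\})^{1-(n-2)/p},$$
and \eqref{content} follows from \eqref{inverse}, with a smaller $\theta$.

Finally, $g^*$ is a Sobolev mapping. So $\Sp$ is covered, up to a null set, by countably many compact sets on each of which $g^*$ is Lipschitz. By \eqref{invariance} their images carry $\omega$. Together with \eqref{content} this shows that $\omega$ is rectifiable. \qed

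\subsection{Sharpness}\label{sharp}
a) We show that for every $p>n-2$ there is a mapping as in Theorem~\ref{main} with $\nabla g^*\notin L^p(\Sp)$.

Write $x=(x',x_n)$, and let $\vartheta$ be the angle between $x$ and $e_n$. For $0<\gamma<\pi$, let $u_0(\vartheta)>0$ be the first Dirichlet eigenfunction of the spherical cap $\{\vartheta<\gamma\}$, with eigenvalue $\lambda$. Define $\beta>n-2$ by $\beta(\beta-n+2)=\lambda$. A point has zero capacity on $\Sp$, so $\lambda\to0$ and $\beta\to n-2$ as $\gamma\to\pi$.

Let $u_1$ be the solution of
$$u''+(n-2)\cot\vartheta\,u'+\Big(\lambda-\frac{n-2}{\sin^2\vartheta}\Big)u=0,\qquad u(0)=0,\quad u'(0)=1.$$
Then the mapping
$$F(x)=|x|^{-\beta}\Big(u_1(\vartheta)\frac{x'}{|x'|},\,u_0(\vartheta)\Big)$$
is harmonic in the cone $\{\vartheta<\gamma\}$. The function $w=\sin^{n-2}\vartheta\,(u_1'u_0-u_0'u_1)$ satisfies
$$w(0)=0,\qquad w'=(n-2)\sin^{n-4}\vartheta\;u_0u_1 .$$
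So $u_1/u_0$ increases as long as it is positive, and hence $u_1$ and $w$ are positive on $(0,\gamma]$. The argument of $u_0+iu_1$ therefore increases from $0$ to $\pi/2$, with positive derivative on $[0,\gamma]$.

Thus $F$ is a diffeomorphism of the punctured closed cone onto the punctured closed upper half-space. Being homogeneous, it is quasiconformal. Put $g(z)=F^{-1}(z+e_n)$ for $z\in\B$, and $D=g(\B)$. Then $g^{-1}$ is harmonic and $|\nabla g^*(\zeta)|\asymp|\zeta+e_n|^{-1-1/\beta}$. This function belongs to $L^p(\Sp)$ only if
$$p<\frac{(n-1)\beta}{\beta+1},$$
and the right side tends to $n-2$ as $\gamma\to\pi$.

\smallskip
b) In the upper half-space of $\R^3$ consider the injective harmonic mapping
$$f(x)=\Big(\frac{\sqrt2\,x'}{|x|+x_3},\ \log(|x|+x_3)\Big).$$
Put $\tau=\tan(\vartheta/2)\in[0,1)$ and $\kappa=(1+\tau^2)/\sqrt2$. In suitable orthonormal frames,
$$|x|\,Df(x)=\begin{pmatrix}0&\kappa&0\\1&-\tau&0\\0&0&\kappa\end{pmatrix}.$$
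The ratio $H=|Df|/l(Df)$ satisfies $H+1/H=\sqrt2+\kappa\le2\sqrt2$. So $f$ is $(1+\sqrt2)$-q.c. On the boundary of the ball $D=B(e_3,1)$ we have $|\nabla f^*|\asymp1/|x|$, which is not square integrable.

Hence for $n=3$ the conclusion of Theorem~\ref{hardy}\,b) holds for $K<\sqrt2$ and fails for $K=1+\sqrt2$. We do not know the exact threshold.

\end{document}
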